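\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\free}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\s}{\subseteq}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Soc}{Soc}

\title{Simple solutions of the Yang--Baxter equation without finiteness or non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colazzo, Jespers, Kubat and Van Antwerpen characterised the finite simple non-degenerate set-theoretic solutions of the Yang--Baxter equation by means of skew left braces. We extend their theorem to all set-theoretic solutions, with braided monoids in the role of skew left braces. We show that degenerate simple bijective solutions of cardinality $n\ge 3$ exist precisely when $n$ is composite. We also prove that the case left open in their classification is universal. Every finite skew left brace embeds into the permutation skew left brace of a simple solution of this kind, and classifying these solutions would entail classifying all finite left braces. In particular, every finite left brace embeds into a finite simple left brace.
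\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{Dr} proposed studying the Yang--Baxter equation on sets. Throughout, a \emph{solution} is a non-empty set $X$ with a map
\[r\colon X\times X\to X\times X,\qquad r(x,y)=(\lambda_x(y),\rho_y(x)),\]
such that $r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\id$ and $r_2={\id}\times r$. It is \emph{bijective} if $r$ is bijective and \emph{involutive} if $r^2=\id$. It is \emph{non-degenerate} if all $\lambda_x$ and $\rho_x$ are bijective, and \emph{degenerate} otherwise. It is a \emph{Lyubashenko solution} if neither $\lambda_x$ nor $\rho_x$ depends on $x$. A solution with $|X|>1$ is \emph{simple} if each surjective morphism from it is bijective or has a singleton as its image. This condition is vacuous for $|X|=2$.

Simple quandles and racks were described by Joyce \cite{Jo} and by Andruskiewitsch and Gra\~na \cite{AG}. In the finite non-degenerate involutive case, Ced\'o and Okni\'nski \cite{CO1,CO3} constructed large families, and Castelli \cite{Ca} gave a criterion in terms of left braces. A group-theoretic criterion for non-involutive solutions appears in \cite{CMS}.

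Our starting point is the theorem of Colazzo, Jespers, Kubat and Van Antwerpen \cite[Theorem 1]{CJKV}. It says that a finite non-degenerate solution which is not of Lyubashenko type is simple if and only if it generates a finite skew left brace $B$ whose smallest non-zero ideal $V$ exists and acts transitively on $X$. The quotient $B/V$ is then trivial of cyclic type. They classify the solutions with $B^{(3)}=0$ and leave open the remaining case $B^{(2)}=B^{(3)}\ne 0$.

Our first result removes both finiteness and non-degeneracy from this theorem. Skew left braces are the same as braided groups, and we replace them by the braided monoids of Gateva-Ivanova and Majid \cite{GM}. The terms are defined in Sections~\ref{sec:pre} and~\ref{sec:main}.

\begin{theorem}\label{A}
An arbitrary solution $(X,r)$ with $|X|\ge 3$ is simple if and only if one of the following mutually exclusive conditions holds:
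\begin{enumerate}
\item up to isomorphism, $X=\mb{Z}_p$ for a prime $p$ and $r(x,y)=(y+a,x+b)$ with $(a,b)\ne(0,0)$,
\item $(X,r)$ is a subsolution of a braided monoid $B$ such that
\begin{itemize}
\item $B$ is generated by $X$,
\item $B$ has a smallest non-trivial congruence $V$,
\item $V$ acts transitively on $X$.
\end{itemize}
\end{enumerate}
In case $(2)$, the braided monoid $B$ is unique, $V$ is generated by $X\times X$, and $B/V$ is a cyclic monoid braided by the flip. If moreover $(X,r)$ is finite and non-degenerate, then $B$ is its permutation skew left brace.
\end{theorem}

Theorem~\ref{groups} is a companion result for non-degenerate solutions of any cardinality. It is phrased with skew left braces and detects the non-degenerate epimorphic images. These need not be all epimorphic images (Example~\ref{wreath}), so monoids are needed even for infinite quandles.

Next we determine the cardinalities in which Theorem~\ref{A} covers new bijective solutions.

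\begin{theorem}\label{B}
Let $n\ge 3$ be an integer.
\begin{enumerate}
\item If $(X,r)$ is a simple bijective solution with $|X|=n$, then $m=|\{y\in X:\lambda_x(y)=x\}|$ does not depend on $x$ and is a proper divisor of $n$. The solution is non-degenerate if and only if $m=1$.
\item A degenerate simple bijective solution of cardinality $n$ exists if and only if $n$ is composite. It can then be chosen involutive.
\end{enumerate}
\end{theorem}

Thus the skew left brace criterion of \cite{CJKV} applies to a finite bijective solution as soon as a single $\lambda_x$ is injective. The proof also shows that the classification of indecomposable solutions of prime cardinality, due to Etingof, Guralnick and Soloviev \cite{EGS}, holds for all bijective solutions. Part (2) contrasts with the result of \cite{CO2} that no simple non-degenerate involutive solution has composite square-free cardinality.

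Finally we turn to the open case of \cite{CJKV}. Ideally the criterion would be replaced by a list, as happens when $B^{(3)}=0$. We do not obtain a list. We prove instead that any such list would contain a classification of all finite left braces.

\begin{theorem}\label{C}
For each finite skew left brace $A$ there is a finite simple non-degenerate solution $(X,r)$, with permutation skew left brace $B$, such that
\begin{itemize}
\item $B$ is simple and $B^{(2)}=B^{(3)}=B$,
\item $A$ is isomorphic to a sub skew left brace of $B$,
\item $(A,r_A)$ is isomorphic to a subsolution of $(X,r)$.
\end{itemize}
If $A$ is of abelian type, then $(X,r)$ can be chosen involutive, and in such a way that its isomorphism class determines that of $A$.
\end{theorem}

Consequently, every finite non-degenerate involutive solution lies in a simple one, and every finite left brace lies in a finite simple left brace. The closest earlier result known to us is that of Ced\'o, Jespers and Okni\'nski \cite{CJO}, who embed every finite abelian group into the additive group of a finite simple left brace. Damele \cite{Da} has recently embedded certain skew left braces that are already simple into larger simple ones.

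\section{Preliminaries}\label{sec:pre}

A \emph{congruence} of a solution $(X,r)$ is an equivalence relation compatible with the two operations $\lambda_x(y)$ and $\rho_y(x)$. We call a congruence \emph{trivial} if it is equality and \emph{total} if it has one class. So a solution with $|X|>1$ is simple exactly when its only non-trivial congruence is the total one.

A \emph{braided monoid} is a monoid $B$ with a solution $r_B(a,b)=(\lambda_a(b),\rho_b(a))$ such that $\lambda$ is a left action of $B$ on itself, $\rho$ is a right action, both fix $1$, and
\begin{equation}\label{bm}
ab=\lambda_a(b)\rho_b(a),\qquad \lambda_a(bc)=\lambda_a(b)\lambda_{\rho_b(a)}(c),\qquad \rho_c(ab)=\rho_{\lambda_b(c)}(a)\rho_c(b).
\end{equation}
Morphisms and congruences of braided monoids are required to respect both the product and $r_B$. The middle coordinate of the braid relation gives
\begin{equation}\label{mid}
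\rho_{\lambda_{\rho_b(a)}(c)}\lambda_a(b)=\lambda_{\rho_{\lambda_b(c)}(a)}\rho_c(b).
\end{equation}

For every solution $(X,r)$, the structure monoid
\[M(X,r)=\free{X\mid xy=\lambda_x(y)\rho_y(x)\text{ for }x,y\in X}\]
is a braided monoid containing $(X,r)$ as a subsolution. This is \cite[Theorem 3.6]{GM}; see \cite[Theorem 2.1]{CJV} for non-bijective $r$. By \eqref{bm} and induction on length, each morphism of solutions from $X$ to a braided monoid extends uniquely to a morphism of braided monoids on $M(X,r)$. Hence the submonoid $H$ generated by a subsolution $Y$ of a braided monoid is again braided. Clearly $Y$ is invariant under $\lambda_h$ and $\rho_h$ for $h\in H$.

A \emph{skew left brace} \cite{GV} is a set $B$ with two group operations satisfying $a\circ(b+c)=a\circ b-a+a\circ c$. It is a \emph{left brace}, or of \emph{abelian type}, if $+$ is commutative. With $\lambda_a(b)=-a+a\circ b$ and $\sigma_c(a)=-c+a+c$, the group $(B,\circ)$ is braided by
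\begin{equation}\label{rho}
r_B(a,b)=(c,\lambda_c^{-1}\sigma_c(a)),\quad\text{where}\quad c=\lambda_a(b).
\end{equation}
Every braided group arises in this way, and its congruences correspond to the ideals of $B$ \cite{GV,LYZ}. As in \cite{CJKV}, we write $B^{(2)}=B*B$ and $B^{(3)}=B^{(2)}*B$, where $a*b=\lambda_a(b)-b$. The ideal $B^{(2)}$ is zero exactly when $B$ is \emph{trivial}, that is, when the two operations coincide.

Now let $(X,r)$ be non-degenerate, and hence bijective \cite[Corollary 3.4]{JP1}. By \cite{LYZ}, the group $G(X,r)$ with the presentation above is braided, and it has the same universal property for morphisms into braided groups. It acts on $X$ through $\lambda$ and $\rho$, and the natural map $X\to G(X,r)$ is equivariant. The solution is called \emph{injective} if this map is injective, which is always so in the involutive case.

It follows that the multiplicative subgroup $H$ generated by a non-degenerate subsolution $Y$ of a skew left brace is a sub skew left brace leaving $Y$ invariant. The additive span of $Y$ is a left ideal of $H$ containing $Y$, so it equals $H$. Thus additive and multiplicative generation by $Y$ mean the same thing.

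If $(X,r)$ is finite and non-degenerate, then the relation ``$\lambda_a=\lambda_b$ and $\rho_a=\rho_b$ on $X$'' is a congruence of $G(X,r)$. The quotient is the \emph{permutation skew left brace}, and it is finite \cite[Section 2]{CJKV}.

\section{Simple solutions versus braided monoids}\label{sec:main}

An \emph{envelope} of $(X,r)$ is a braided monoid $B$ that contains $(X,r)$ as a subsolution and is generated by $X$. For a congruence $\Theta$ of $B$, let $\omega(\Theta)$ be the equivalence relation on $X$ generated by the pairs
\[(\lambda_a(x),\lambda_b(x))\quad\text{and}\quad(\rho_a(x),\rho_b(x))\qquad\text{with }(a,b)\in\Theta,\ x\in X.\]
Clearly $\omega(\Theta)\s\Theta$. We say that $\Theta$ \emph{acts trivially} on $X$ if $\omega(\Theta)$ is trivial, and \emph{acts transitively} if $\omega(\Theta)$ is total.

We follow the strategy of \cite[Section 3]{CJKV}, but we need a substitute for the permutation skew left brace. (For retracts of degenerate solutions, compare \cite{JP2}.) The transitive closure of the union of all trivially acting congruences of $M(X,r)$ is again a trivially acting congruence. Call it $\zeta$ and put
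\[\mc{G}=M(X,r)/\zeta.\]
If $B$ is an envelope, then the kernel of $M(X,r)\to B$ acts trivially, so it lies in $\zeta$. This gives an epimorphism $B\to\mc{G}$ whose kernel acts trivially on $X$.

\begin{lem}\label{lift}
Let $B$ be an envelope of $(X,r)$, let $\theta$ be a congruence of $(X,r)$, and let $\ov\theta$ be the congruence of $B$ generated by $\theta$. Then $\ov\theta$ is the transitive closure of the submonoid $R$ of $B\times B$ generated by $\theta$, and $\omega(\ov\theta)\s\theta$.
\end{lem}
\begin{proof}
The set $\theta$ is a subsolution of the braided monoid $B\times B$, so $R$ is a braided submonoid leaving $\theta$ invariant. As a relation, $R$ is symmetric, and it is reflexive because $X$ generates $B$. Its transitive closure is therefore a congruence, necessarily $\ov\theta$. Letting $(a,b)\in R$ act on $(x,x)\in\theta$ shows that $(\lambda_a(x),\lambda_b(x))$ and $(\rho_a(x),\rho_b(x))$ lie in $\theta$. This passes to the transitive closure.
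\end{proof}

\begin{lem}\label{orbits}
Let $B$ be an envelope of $(X,r)$ and let $D$ be its congruence generated by $X\times X$. Then $B/D$ is a cyclic monoid braided by the flip, and $\omega(D)$ is a congruence of $(X,r)$.
\end{lem}
\begin{proof}
The monoid $B/D$ is generated by a one-element subsolution. So it is an image of the structure monoid of a singleton, which is $\mb{N}$ with the flip. In particular, $\lambda_a(c)$ and $\rho_a(c)$ are $D$-related to $c$ for all $a,c\in B$.

Write $\sim$ for $\omega(D)$. For $a,c\in B$ and $x\in X$, this observation and \eqref{mid} give
\[\rho_c\lambda_a(x)\sim\rho_{\lambda_{\rho_x(a)}(c)}\lambda_a(x)=\lambda_{\rho_{\lambda_x(c)}(a)}\rho_c(x)\sim\lambda_a\rho_c(x).\]
Hence, for $(a,b)\in D$,
\[\rho_c\lambda_a(x)\sim\lambda_a\rho_c(x)\sim\lambda_b\rho_c(x)\sim\rho_c\lambda_b(x),\]
and in the same way $\lambda_c\rho_a(x)\sim\lambda_c\rho_b(x)$. Also $\lambda_{ca}(x)\sim\lambda_{cb}(x)$ and $\rho_{ac}(x)\sim\rho_{bc}(x)$. So $\sim$ is preserved by all $\lambda_c$ and $\rho_c$. Finally, $\lambda_x(z)\sim\lambda_y(z)$ and $\rho_x(z)\sim\rho_y(z)$ for all $x,y,z\in X$, since $(x,y)\in D$.
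\end{proof}

\begin{thm}\label{monoids}
For a solution $(X,r)$ with $|X|>1$ the following are equivalent:
\begin{enumerate}
\item $(X,r)$ is simple and is not a Lyubashenko solution,
\item $(X,r)$ has an envelope $B$ with a smallest non-trivial congruence $V$, and $V$ acts transitively on $X$.
\end{enumerate}
In this case $B\cong\mc{G}$ and $V=D$.
\end{thm}
\begin{proof}
Assume (1). The morphism $X\to\mc{G}$ is not constant, for otherwise $(X,r)$ would be a Lyubashenko solution. So it is injective, and $\mc{G}$ is an envelope. Let $\Theta$ be a non-trivial congruence of $\mc{G}$. Its preimage in $M(X,r)$ properly contains $\zeta$, so $\omega(\Theta)$ is non-trivial. The restriction of $\Theta$ to $X$ is a congruence containing $\omega(\Theta)$, and hence is total. Thus $D\s\Theta$. Since $|X|>1$, it follows that $D$ is the smallest non-trivial congruence of $\mc{G}$. Taking $\Theta=D$ we see that $\omega(D)$ is non-trivial. It is a congruence by Lemma~\ref{orbits}, so it is total. This proves (2) with $B=\mc{G}$ and $V=D$.

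Assume (2). If $\theta$ is a non-trivial congruence of $(X,r)$, then $V\s\ov\theta$. Lemma~\ref{lift} gives $\omega(V)\s\theta$, so $\theta$ is total. Hence $(X,r)$ is simple. A congruence of $B$ that acts trivially cannot contain $V$, so it is trivial. Applied to the kernel of $B\to\mc{G}$, this gives $B\cong\mc{G}$. If $(X,r)$ were a Lyubashenko solution, the description of $D$ in Lemma~\ref{lift} would show that the non-trivial congruence $D$ acts trivially, which is impossible. So (1) holds, and $V=D$ by the first part.
\end{proof}

Call a non-degenerate solution with $|X|>1$ \emph{weakly simple} if every morphism onto a non-degenerate solution is bijective or constant. For finite non-degenerate solutions this is the same as being simple, because all their epimorphic images are non-degenerate.

\begin{thm}\label{groups}
For a non-degenerate solution $(X,r)$ of any cardinality $|X|>1$ the following are equivalent:
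\begin{enumerate}
\item $(X,r)$ is weakly simple and is not a Lyubashenko solution,
\item $(X,r)$ is a subsolution of a skew left brace $B$ that is additively generated by $X$ and has a smallest non-zero ideal $V$, and the group $\free{\lambda_v,\sigma_v:v\in V}$ is transitive on $X$.
\end{enumerate}
In this case $B$ is unique, $V$ is the ideal generated by the elements $x-y$ with $x,y\in X$, and $B/V$ is trivial of cyclic type.
\end{thm}
\begin{proof}
Repeat the preceding arguments with braided groups, subgroups, $G(X,r)$ and $\mb{Z}$ in place of braided monoids, submonoids, $M(X,r)$ and $\mb{N}$. Three points need checking.

First, if $X/\theta$ is non-degenerate, then $\theta$ is a non-degenerate subsolution of $X\times X$. So the subgroup it generates is braided and leaves $\theta$ invariant, and Lemma~\ref{lift} holds for such $\theta$.

Secondly, simplicity was applied only to the kernel of $X\to\mc{G}$, to the restriction of $\Theta$ and to $\omega(D)$. Each of these is preserved by $\lambda_c$ and $\rho_c$ for all $c\in G(X,r)$, and so by $\lambda_x^{-1}$ and $\rho_x^{-1}$ for $x\in X$. The corresponding quotients are thus non-degenerate, and weak simplicity suffices.

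Thirdly, for an ideal $V$ the classes of $\omega(V)$ are the orbits of $\free{\lambda_v,\rho_v:v\in V}$. By \eqref{rho}, these are the orbits of $\free{\lambda_v,\sigma_v:v\in V}$.
\end{proof}

\begin{rem}\label{finite}
Let $(X,r)$ be finite and non-degenerate. Then $M(X,r)$, like $G(X,r)$, maps onto the permutation skew left brace. In both cases the kernel consists of all pairs acting in the same way on $X$, so it equals $\zeta$. Hence the object $B$ in Theorems~\ref{monoids} and~\ref{groups} is the permutation skew left brace, and both theorems reduce to the criterion of \cite{CJKV}.
\end{rem}

\section{Lyubashenko solutions}

The next result shows that dropping the hypotheses in \cite[Section 4]{CJKV} creates no new examples.

\begin{prop}\label{lyu}
Let $r(x,y)=(\lambda(y),\rho(x))$ be a solution on a set $X$ with $|X|\ge 3$. It is simple if and only if $|X|$ is a prime $p$ and $\lambda,\rho$ are permutations generating a group of order $p$.
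\end{prop}
\begin{proof}
The braid relation says that $\lambda\rho=\rho\lambda$. The congruences are the equivalence relations preserved by $\lambda$ and $\rho$. Sufficiency is clear, as a $p$-cycle preserves no proper non-trivial partition of $X$.

Assume that $(X,r)$ is simple. The kernels of $\lambda$ and $\rho$ are congruences, so each map is injective or constant. If one is constant with value $c$, then both fix $c$. In that case $\{c\}$ and $X\setminus\{c\}$ are the classes of a congruence, contradicting $|X|\ge 3$. So both maps are injective. Their images are invariant subsets, and collapsing one of them to a point defines a non-trivial congruence. So both maps are bijective.

The abelian group $H=\free{\lambda,\rho}$ is non-trivial, since otherwise every equivalence relation would be a congruence. The orbits of a subgroup of $H$ form a congruence, so every non-trivial subgroup of $H$ is transitive. Hence $H$ is regular and has no proper non-trivial subgroup. Therefore $|X|=|H|$ is prime.
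\end{proof}

Theorem~\ref{A} follows from Proposition~\ref{lyu}, Theorem~\ref{monoids}, Lemma~\ref{orbits} and Remark~\ref{finite}.

\section{Finite bijective solutions}

Let $(X,r)$ be a bijective solution with $|X|=n$ finite. In this section $\lambda_x^{-1}(Y)$ denotes the preimage of $Y\s X$. Put
\[C_x=\{y\in X:\lambda_x(y)=x\}\quad\text{and}\quad m(x)=|C_x|.\]
Since $r$ is bijective, each $u\in X$ equals $\lambda_x(y)$ for exactly $n$ pairs $(x,y)$. Thus
\begin{equation}\label{euler}
\sum_{v\in X}|\lambda_v^{-1}(Y)|=n|Y|\quad\text{for all }Y\s X.
\end{equation}
In other words, the maps $\lambda_v$ form an Eulerian automaton. Our use of maps of minimal rank is borrowed from the theory of such automata \cite{Ka}.

\begin{lem}\label{count}
With the above notation:
\begin{enumerate}
\item if $r(x,y)=(u,v)$, then $\lambda_v^{-1}(C_u)=C_y$,
\item if $r(x,y)=(u,v)$, then $m(u)=m(y)$ and $m(v)=m(x)$,
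\item each $C_x$ is non-empty,
\item if $s$ has minimal rank in the monoid $\Lambda$ generated by the maps $\lambda_x$, then each non-empty fibre of $s$ is one of the sets $C_y$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The braid relation gives $\lambda_x\lambda_y=\lambda_u\lambda_v$. For $z\in C_y$ we get $\lambda_u\lambda_v(z)=\lambda_x(y)=u$. So $C_y\s\lambda_v^{-1}(C_u)$. As $(x,y)$ runs through $X\times X$, so does $(u,v)$, and by \eqref{euler}
\[\sum_{x,y}|C_y|=n\sum_u|C_u|=\sum_{u,v}|\lambda_v^{-1}(C_u)|.\]
Hence all the inclusions are equalities.

(2) By (1) and \eqref{euler}, the sum of $m(y)$ over the pairs $(x,y)$ with $\lambda_x(y)=u$ is $n\,m(u)$. Therefore
\[\sum_{x,y}m(\lambda_x(y))\,m(y)=n\sum_u m(u)^2=\sum_{x,y}m(\lambda_x(y))^2=\sum_{x,y}m(y)^2.\]
So $\sum_{x,y}\bigl(m(\lambda_x(y))-m(y)\bigr)^2=0$, which is the first equality. Next, $m(x)$ counts the $z\in X\times X$ such that $z$ and $r(z)$ both have first coordinate $x$. So the solution $(X,r^{-1})$ has the same function $m$. The first equality, applied to $r^{-1}(u,v)=(x,y)$, gives the second.

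(3) We claim that for $s\in\Lambda$ and $y\in X$ the fibre of $s\lambda_y$ over $s(y)$ is $C_y$. This is clear for $s=\id$. Let $s=s'\lambda_x$ and $r(x,y)=(u,v)$. Then $s\lambda_y=s'\lambda_u\lambda_v$ and $s(y)=s'(u)$. By induction on the length of $s$, the fibre is $\lambda_v^{-1}(C_u)=C_y$. If $s$ has minimal rank, then $s\lambda_y$ and $s$ have the same image, so this fibre is non-empty.

(4) By (1) and the surjectivity of $r$, the family of sets $C_x$ is closed under taking preimages by elements of $\Lambda$. Its union $U$ thus satisfies $\lambda_v^{-1}(U)\s U$ for all $v$, and \eqref{euler} forces equality. So $\lambda_v(U)\s U$. By (3) we have $x\in\lambda_x(C_x)$ for all $x$, whence $U=X$. Now let $z\in s(X)$ and choose $x$ with $z\in C_x$. By minimality of the rank, $\lambda_x$ is injective on $s(X)$. Hence $s^{-1}(z)=s^{-1}(C_x)$, which belongs to the family.
\end{proof}

A solution is \emph{indecomposable} if it is not a disjoint union of two non-empty subsolutions.

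\begin{thm}\label{divisor}
Let $(X,r)$ be a finite bijective solution that is indecomposable with $n\ge 2$, or simple with $n\ge 3$. Then $m(x)=m$ is constant and is a proper divisor of $n$. Moreover, $m=1$ if and only if $(X,r)$ is non-degenerate.
\end{thm}
\begin{proof}
Suppose that $m$ is not constant. By Lemma~\ref{count}(2), a level set of $m$ and its complement are invariant under all $\lambda_x$ and $\rho_x$. Then $(X,r)$ is decomposable and maps onto the flip on two points, against the hypothesis. So $m$ is constant, and Lemma~\ref{count}(4) shows that $m$ divides $n$.

If $m=n$, then $r(x,y)=(x,f_x(y))$ for some bijections $f_x$. The middle coordinate of the braid relation gives $f_x^2=f_x$, so $r=\id$. Then every subset is a subsolution and every equivalence relation is a congruence, again against the hypothesis.

If $m=1$, then by Lemma~\ref{count}(4) an element of $\Lambda$ of minimal rank is injective. So all $\lambda_x$ are bijective. A finite bijective solution with this property is non-degenerate (see \cite{CCS} or \cite[Theorem 3.1]{CJVV}). The converse is clear.
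\end{proof}

\begin{cor}\label{prime}
A bijective solution of prime cardinality $p$ is non-degenerate if it is indecomposable, or if it is simple and $p\ge 3$.
\end{cor}

For composite cardinalities we twist a well-known solution attached to a partition (see, e.g., \cite{Mi}).

\begin{prop}\label{composite}
Let $2\le m\le k$, let $Z=\{0,1,\dotsc,m-1\}\s\mb{Z}_k$ and let $X=\mb{Z}_k\times Z$. Then
\[r((a,z),(b,w))=\begin{cases}((a,z),(b,w))&\text{if }a=b+z,\\ ((b+z,w),(a-w,z))&\text{otherwise}\end{cases}\]
defines a degenerate simple involutive solution on $X$.
\end{prop}
\begin{proof}
Call $a$ the colour of $(a,z)$. Let $s$ fix $(x,y)\in X\times X$ if $x$ and $y$ have the same colour, and interchange $x$ and $y$ otherwise. Both $s_1s_2s_1$ and $s_2s_1s_2$ reverse the sequence of colours and preserve the order of the entries of each colour. So $s$ is an involutive solution. The bijection
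\[J((a,z),(b,w),(c,t))=((a,z),(b+z,w),(c+z+w,t))\]
satisfies $Jr_i=s_iJ$ for $i=1,2$. Hence $r$ is an involutive solution too.

Put $F_b=\{b\}\times Z$. Then $\lambda_{(a,z)}(F_b)\s F_{b+z}$. The map $\lambda_{(b,0)}$ sends $F_b$ to the point $(b,0)$ and fixes all other points. In particular, $r$ is degenerate.

Let $\sim$ be a non-trivial congruence. If $(b,w)\sim(b,w')$ with $w\ne w'$, then $\lambda_{(b,w)}(x)\sim\lambda_{(b,w')}(x)$, and these points have different colours. So in any case $(b,w)\sim(b',w')$ for some $b\ne b'$ and some $w,w'$. Applying $\lambda_{(b',0)}\lambda_{(b,0)}$ gives $(b,0)\sim(b',0)$. For $x\in F_b$ we obtain
\[(b,0)=\lambda_{(b,0)}(x)\sim\lambda_{(b',0)}(x)=x.\]
So $F_b$ lies in one class. Since $\lambda_{(c,1)}$ maps $F_c$ onto $F_{c+1}$, each $F_c$ lies in one class. Finally, for $x\in F_c$ the relation $\lambda_{(0,0)}(x)\sim\lambda_{(0,1)}(x)$ joins $F_c$ to $F_{c+1}$. Thus $\sim$ is total.
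\end{proof}

Every composite $n$ equals $mk$ for some $2\le m\le k$. So Theorem~\ref{B} follows from Theorem~\ref{divisor}, Corollary~\ref{prime} and Proposition~\ref{composite}.

\section{Solutions with $B^{(3)}=B$}

We prove Theorem~\ref{C} by two constructions. Note that a simple skew left brace $B$ that is not trivial satisfies $B^{(2)}=B$, and hence $B^{(3)}=B$.

\subsection{The general case}

We use the standard skew left brace of an exact factorisation \cite{GV}. A related embedding, into Rota--Baxter groups, is due to Bardakov and Gubarev \cite[Theorem 3.6]{BG}.

Let $A$ be a finite skew left brace and put $e=4|A|$. Let $E=A\times\mb{Z}_e^2$, where the second factor is a trivial left brace. For $a\in E$ define permutations of $E$ by $t_a(b)=a+b$ and $\ell_a(b)=a\circ b$. Each of them has all its cycles of one length, and this length divides $e$. As $|E|/e$ is even, the number of cycles is even. So $t_a,\ell_a\in\Alt(E)$.

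Let $(B,+)$ be the simple group $\Alt(E)$, with composition written as juxtaposition. Let $H=\{\ell_a:a\in E\}$ and let $K$ be the stabiliser of $0$. As $H$ is regular, each $g\in B$ is uniquely a product $hk$ with $h\in H$ and $k\in K$. The operation
\[g\circ g'=hg'k\]
makes $B$ a skew left brace with $(B,\circ)\cong H\times K$ and $\lambda_g(g')=k^{-1}g'k$. It is simple because $(B,+)$ is simple. It is not trivial because $(B,\circ)$ is not simple.

The factorisation of $t_a$ is $\ell_a\lambda_a^{-1}$. Hence
\[t_at_b=t_{a+b}\quad\text{and}\quad t_a\circ t_b=\ell_at_b\lambda_a^{-1}=t_a\lambda_at_b\lambda_a^{-1}=t_{a\circ b}.\]
So $a\mapsto t_a$ embeds the skew left brace $E$, and with it $A$, into $B$.

Let $X\s B$ consist of the permutations all of whose cycles have length $e$. Since $e$ is even, $X$ is a single conjugacy class of $\Alt(E)$. It generates $(B,+)$, and it is a non-degenerate subsolution of $B$ by \eqref{rho}. By Theorem~\ref{groups} and Remark~\ref{finite}, it is a simple solution with permutation skew left brace $B$. Finally, fix $c\in\mb{Z}_e^2$ of order $e$. Then $a\mapsto t_{(a,c)}$ embeds the solution $(A,r_A)$ into $X$. This proves the first assertion of Theorem~\ref{C}.

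\subsection{The involutive case}

The construction below is modelled on the solutions of Ced\'o and Okni\'nski on the square of an abelian group \cite{CO1,CO3}, which are related to the asymmetric product of \cite{CCoS}. Here one factor is replaced by a left brace that acts on the other with a prescribed stabiliser.

Let $A$ be a finite left brace. Choose distinct odd primes $p,q$ not dividing $|A|$, and form the following modules over the group $(A,\circ)$:
\[P=\mb{F}_p[A]^3,\qquad Q=\mb{F}_q[A]^3,\qquad W=P\oplus Q.\]
Let $S=W\rtimes A$ be the left brace with additive group $W\oplus A$ and product $(w,a)\circ(w',a')=(w+aw',a\circ a')$. Then $\lambda_{(w,a)}(w',a')=(aw',\lambda_a(a'))$. We regard $W$ and $A$ as subsets of $S$. The group $(S,\circ)$ acts faithfully and transitively on $W$ by $(w,a)\cdot u=w+au$.

\begin{lem}\label{f}
There is a map $f\colon W\to S$ such that:
\begin{enumerate}
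\item $f(0)=0$, $f(-u)=f(u)$ and $f(au)=\lambda_a(f(u))$ for all $u\in W$ and $a\in A$,
\item the values of $f$ on any coset of $P$, or of $Q$, sum to zero,
\item for each $0\ne d\in W$, the elements $f(u+d)-f(u)$ with $u\in W$ generate $(S,+)$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $(S,+)$ has a generating family $s_1,\dotsc,s_N$ with $N=7|A|\le 3^{2|A|}$. So we can choose distinct $y_1,\dotsc,y_N\in P$ and distinct $z_1,\dotsc,z_N\in Q$ whose first components are the identity of the respective group algebra. The elements $\pm ay_i$, for $a\in A$ and $1\le i\le N$, are non-zero and pairwise distinct. The same holds for the $\pm az_i$. Define
\[f(\varepsilon ay_i+\delta az_i)=\varepsilon\delta\,\lambda_a(s_i)\qquad\text{for }\varepsilon,\delta\in\{\pm1\},\ a\in A,\ 1\le i\le N,\]
and let $f$ vanish elsewhere. Then (1) is clear. Property (2) holds because $f$ vanishes on $P\cup Q$ and changes sign when either component of its argument does.

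For (3), let $U$ be the subgroup generated by the differences. Modulo $U$, the map $f$ is constant on the cosets of $\free{d}$. This group contains a non-zero element $d'$ of $P$ or of $Q$, and by symmetry we may assume $d'\in P$. On $P+z_i$ the map $f$ vanishes outside the two points $\pm y_i+z_i$. Since $p\ge 3$, it vanishes somewhere on $y_i+z_i+\free{d'}$. Hence $s_i=f(y_i+z_i)\in U$ for every $i$.
\end{proof}

Put $X=W\times S$. For $s\in S$ and $w\in W$ define permutations of $X$ by
\[\hat s(u,t)=(s\cdot u,\lambda_s(t)),\qquad \tau_w(u,t)=(u,t+f(u-w)),\qquad g_{(w,s)}=\tau_w\hat s.\]
The map $s\mapsto\hat s$ is an injective homomorphism on $(S,\circ)$. The $\tau_w$ generate an abelian group $T$, and Lemma~\ref{f}(1) gives
\begin{equation}\label{conj}
\hat s\,\tau_w\,\hat s^{-1}=\tau_{s\cdot w}.
\end{equation}
So the $g_x$ generate the group $B=T\rtimes\hat S$. We call the sets $\{u\}\times S$ the \emph{fibres} of $X$.

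\begin{thm}\label{inv}
There is a non-degenerate involutive solution $(X,r)$ with $\lambda_x=g_x$ for all $x\in X$. Moreover:
\begin{enumerate}
\item $(X,r)$ is simple,
\item its permutation left brace $B$ is simple and not trivial,
\item $A$ embeds into $B$, and $(A,r_A)$ embeds into $(X,r)$,
\item the isomorphism class of $(X,r)$ determines that of $A$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{Ru} (see also \cite[Section 2]{CO3}), permutations $g_x$ of a finite set are the $\lambda$-maps of a non-degenerate involutive solution if and only if $g_xg_{g_x^{-1}(y)}$ is symmetric in $x$ and $y$. Let $x=(w,s)$ and $y=(u,t)$. Then
\[g_x^{-1}(y)=\bigl(s^{-1}\cdot u,\ \lambda_s^{-1}(t-f(u-w))\bigr).\]
Using \eqref{conj} and $s\circ\lambda_s^{-1}(t')=s+t'$, we get
\[g_xg_{g_x^{-1}(y)}=\tau_w\tau_u\hat c,\quad\text{where}\quad c=s+t-f(u-w).\]
This is symmetric because $f$ is even. So the solution exists. Its permutation left brace has multiplicative group $B$, and for $h\in B$ and $x\in X$ it satisfies
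\begin{equation}\label{sum}
\lambda_h(g_x)=g_{h(x)}\quad\text{and}\quad h+g_x=h\,g_{h^{-1}(x)}.
\end{equation}

(1) Let $\sim$ be a non-trivial congruence. The finite group $B$ permutes its classes; let $L$ be the kernel of this action. If $x\sim y$, then $g_xg_y^{-1}\in L$. Take distinct related points $x=(w,s)$ and $y=(u,t)$, and put $h=g_xg_y^{-1}$.

We claim that $L$ contains $\tau_v\tau_{v'}^{-1}$ for some $v\ne v'$. If $s=t$, then $h=\tau_w\tau_u^{-1}$ will do. Otherwise $c=s\circ t^{-1}$ moves some $v\in W$. As $h\in T\hat c$, we get $\tau_{c\cdot v}\tau_v^{-1}=h\tau_vh^{-1}\tau_v^{-1}\in L$. This proves the claim.

Conjugating by the elements of $\hat W$, we find $d\ne 0$ such that $\tau_v\tau_{v+d}^{-1}\in L$ for all $v\in W$. By Lemma~\ref{f}(3), these elements generate a group that is transitive on each fibre. So each fibre lies in one class. Then $\hat s=g_{(0,0)}^{-1}g_{(0,s)}\in L$ for every $s\in S$. Since $\hat S$ permutes the fibres transitively, $\sim$ is total.

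(2) The $g_x$ are not all equal. By Theorem~\ref{groups} and Remark~\ref{finite}, $B$ has a smallest non-zero ideal $V$, and the group $B/V$ is generated by the common image of the $g_x$. Lemma~\ref{f}(2) gives
\[\prod_{w\in P}g_{(w,0)}=\prod_{w\in P}\tau_w=\id,\]
and similarly for $Q$. So $|B/V|$ divides both $|P|$ and $|Q|$. Hence $V=B$, and $B$ is simple. It is not trivial by \eqref{sum}, since $B$ is transitive on $X$ and the $g_x$ are not all equal.

(3) From \eqref{sum} and \eqref{conj} we obtain
\begin{equation}\label{hat}
\hat s+g_{(u,t)}=\hat s\,\tau_{s^{-1}\cdot u}\,\widehat{\lambda_s^{-1}(t)}=g_{(u,s+t)}.
\end{equation}
So $s\mapsto\hat s$ is additive as well as multiplicative. It therefore embeds the left brace $S$, and with it $A$, into $B$. Since $f(0)=0$, we have $g_{(0,a)}(0,b)=(0,\lambda_a(b))$ for $a,b\in A$. An involutive non-degenerate solution is determined by its $\lambda$-maps, so $a\mapsto(0,a)$ embeds $(A,r_A)$ into $(X,r)$.

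(4) We first show that $T$ is the Fitting subgroup $F$ of the multiplicative group of $B$. Clearly $T\s F$. Suppose that $T\ne F$. Then $F\cap\hat S$ is a non-trivial normal subgroup of $\hat S$. It meets $\hat W$ non-trivially, because $\hat W$ is normal and self-centralising in $\hat S$. So $F$ contains some $\hat d$ with $d\ne 0$ lying in $P$ or in $Q$, say in $P$.

The element $\hat d$ has order $p$. The order of $\tau_0^p$ is prime to $p$, since $|pS|$ is prime to $p$. As $F$ is nilpotent, these two elements commute. Thus $\tau_d^p=\tau_0^p$ by \eqref{conj}. Lemma~\ref{f}(3) now gives $pS=0$, which is absurd since $Q\ne 0$. Hence $F=T$.

By Lemma~\ref{f}(3), the orbits of $F$ on $X$ are the fibres, and their number is $|W|$. By \eqref{hat},
\[\hat S=\{g_x-g_y:x\text{ and }y\text{ lie in the same orbit of }F\}.\]
Since $|W|$ and $|A|$ are coprime, $\hat A$ is the set of $|W|$-fold additive multiples of the elements of $\hat S$. This describes the left brace $\hat A\cong A$ in terms of $(X,r)$ alone.
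\end{proof}

This completes the proof of Theorem~\ref{C}. It also identifies the subsolutions of simple solutions.

\begin{cor}
A finite non-degenerate solution $(Y,s)$ embeds into a finite simple non-degenerate solution that is not of Lyubashenko type if and only if it is injective. If $(Y,s)$ is involutive, then the simple solution can be chosen involutive.
\end{cor}
\begin{proof}
By Theorem~\ref{groups}, such an embedding places $Y$ in a skew left brace. The inclusion then factors through $G=G(Y,s)$, so $(Y,s)$ is injective.

Conversely, let $Y\s G$. We pass to a finite quotient of $G$ (compare \cite{LV}). The socle $\Soc(G)=\{a\in G:\lambda_a=\sigma_a=\id\}$ is an ideal of finite index, and thus a finitely generated abelian group. For $k\ge 1$ the subgroup $k\Soc(G)$ is $\lambda$-invariant and lies in the socle, so it is also an ideal of finite index. These ideals intersect in zero. Hence $Y$ embeds into $A=G/k\Soc(G)$ for a suitable $k$. If $(Y,s)$ is involutive, then $A$ is of abelian type. Now apply Theorem~\ref{C}.
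\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{B} needs bijectivity.

\begin{ex}
For a prime $p$, the map $r(x,y)=(y+1,y)$ is a solution on $\mb{Z}_p$, as both sides of the braid relation send $(x,y,z)$ to $(z+2,z+1,z)$. Each $\lambda_x$ is a $p$-cycle, so the solution is simple. It is degenerate, since each $\rho_y$ is constant.
\end{ex}

The second shows that, for infinite non-degenerate solutions, the skew left brace criterion does not imply simplicity.

\begin{ex}\label{wreath}
Let $S$ be a finite non-abelian simple group and let $V=\bigoplus_{i\in\mb{Z}}S$. Let $B=V\rtimes\free{t}$, where $t$ has infinite order and $\phi(g)=t^{-1}gt$ shifts the index $i$ to $i+1$. Regard $B$ as a trivial skew left brace. Its smallest non-zero ideal is $V$, because $V$ is a minimal normal subgroup with trivial centraliser. The conjugacy class $X=\{g^{-1}tg:g\in V\}$ generates $B$, and $V$ acts transitively on it. So $X$ is weakly simple by Theorem~\ref{groups}.

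The map $g\mapsto g^{-1}tg$ identifies $V$ with $X$, and the solution becomes
\[r(g,h)=(h,\phi(gh^{-1})h).\]
The normal subgroup $N=\bigoplus_{i\ge 0}S$ of $V$ satisfies $\phi(N)\s N$. Hence its cosets form a congruence that is neither trivial nor total, and $(X,r)$ is not simple.
\end{ex}

\end{document}
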